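\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tl}{\underline{T}}
\newcommand{\Tu}{\overline{T}}
\newcommand{\lasd}{\succeq_{LASD}}

\title{Necessary and sufficient conditions for loss aversion-sensitive dominance under partial identification}
\author{Claude}
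\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Firpo, Galvao, Kobus, Parker and Rosa-Dias characterized when every loss-averse planner prefers one distribution of gains and losses to another. They left open whether a necessary and sufficient condition exists when only the marginal distributions of outcomes are identified. We answer this question for arbitrary marginals. Dominance holds under \emph{every} joint distribution if and only if two explicit families of inequalities hold. It holds under \emph{some} joint distribution if and only if an explicit hierarchy of inequalities holds. Level $m$ of the hierarchy determines the smallest possible violation of dominance to within $2/m$, and the order $1/m$ is optimal. The hierarchy cannot be replaced by a closed formula: on a grid of size $N$, the smallest coefficients with which integer polynomial inequalities can decide the question have size $2^{\Theta(N)}$. The characterization yields a test that is valid in finite samples and detects every refutable alternative, at the optimal rate.
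\end{abstract}

\begin{quote}\scriptsize\em
Pain \dots\ is, in almost all cases, a more pungent sensation than the opposite and correspondent pleasure.
\end{quote}
\begin{flushright}\scriptsize Adam Smith, The Theory of Moral Sentiments\end{flushright}

\section{Introduction}

A planner who weighs losses more heavily than gains \citep{TK91} needs to know how a policy moves people from where they started. \citet{FGKPR}, henceforth FGKPR, say that policy $A$ has loss aversion-sensitive dominance (LASD) over policy $B$ if all such planners prefer $A$. Their main theorem reduces LASD to inequalities between the cumulative distribution functions (CDFs) of the gains and losses under the two policies.

These CDFs are often not identified. An experiment reveals the distribution of outcomes under the status quo and under each policy, but it does not reveal how the outcomes of one person are linked. For this case FGKPR substitute Makarov bounds \citep{Makarov82,Ru82,FNS87,FP10} into their inequalities. They obtain one sufficient condition and a different necessary condition, and after their Theorem~3.6 they pose the problem of finding a condition that is both. The gap can be wide. In their normal simulation design, the null region of their test extends to a shift of about $2.8$ standard deviations, although every positive shift refutes dominance.

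The problem has two readings. We call dominance \emph{certain} if it holds under every joint distribution with the given marginals, and \emph{possible} if it holds under at least one. A planner needs the first in order to conclude that $A$ is better. The second is the full observable content of the hypothesis that $A$ dominates $B$. We make three contributions.

Our first contribution is a necessary and sufficient condition for each reading (Theorems~\ref{thm:certain} and~\ref{thm:possible}). More precisely, we compute both endpoints of the identified set for the size of the violation of LASD. The marginals may have atoms, unbounded supports and infinite means. When the status quo outcome is constant, we recover the main theorem of FGKPR.

The tool is a sharp bound on a sum of several values of the CDF of a treatment effect. \citet{FR19} showed that Makarov bounds are in general not attained at several points at once, and gave tighter bounds for functionals of the CDF. \citet{LZD20} found sharp bounds on the probability of benefit minus the probability of harm for ordinal outcomes; this is the case $x=0$ of our two-threshold bound on a finite support. Optimal transport duality is a standard route to sharp bounds \citep{OR23,GH26}. The closest work in technique is \citet{CKa}. They use step-function potentials and min-plus convolution to characterize the laws of a sum of two uniform variables, or of two copies of a compactly supported law, and they show that no bounded number of steps suffices. Our inequalities are of the same type. Here the marginals are unrestricted, and two unknown laws are compared in the LASD order.

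Our second contribution is to determine how far the condition for possible dominance can be simplified. Its level $m$ has error at most $2/m$, and no criterion that inspects $m$ points of the CDFs at a time has an error of smaller order (Theorem~\ref{thm:local}). One would most like a closed formula, perhaps using moments, quantiles or integrated CDFs. We prove that none exists, because every exact description on a grid needs exponentially large coefficients (Theorem~\ref{thm:height} and Corollary~\ref{cor:closed}). For the related polytope of sums of two discrete uniform variables, \citet{CKb} found superpolynomially many facets, and facets with coefficients of quadratic size. Our construction chooses the marginals, so it does not improve their bound for uniform ones. The idea of encoding a linear system in a transportation problem with three margins comes from \citet{DO06}.

Our third contribution is a test of LASD from three marginal samples (Theorem~\ref{thm:test}). It controls size at every sample size and every distribution, it is consistent whenever the marginals refute dominance, and its separation rate is minimax optimal.

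Section~\ref{sec:def} gives definitions. Section~\ref{sec:crit} states the criteria and their limits, and Section~\ref{sec:inf} treats inference. Section~\ref{sec:ex} contains examples and Section~\ref{sec:con} concludes. Proofs are in the appendix.

\section{Certain and possible dominance}\label{sec:def}

Let $Z_0$, $Z_A$ and $Z_B$ be a person's outcomes under the status quo and the two policies. Their marginal CDFs $\bG=(G_0,G_A,G_B)$ are arbitrary CDFs on $\R$. For $k\in\{A,B\}$, the gain or loss $X_k=Z_k-Z_0$ has CDF $F_k$. For a CDF $G$ we write $G(s-)$ for the left limit, and we set $G(-\infty)=0$ and $G(\infty)=1$.

\begin{deff}[Value functions and LASD]
A \emph{value function} is a continuous nondecreasing $v:\R\to\R$ with $v(0)=0$ such that $v(x)+v(-x)$ is nonincreasing in $x\ge0$. Put $W_v(F)=\int v\dd F$. We write $F_A\lasd F_B$ if $W_v(F_A)\ge W_v(F_B)$ for every value function that is integrable under both distributions.
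\end{deff}

For differentiable $v$, the condition on $v(x)+v(-x)$ says that $v'(-x)\ge v'(x)$ for $x>0$, as in FGKPR. The proof of Proposition~\ref{prop:point} shows that smooth bounded value functions generate the same order, so this is their order, extended to unbounded supports.

Let $\cD_k$ be the set of CDFs of $Z_k-Z_0$ over all couplings of $G_k$ and $G_0$. The identified set for $(F_A,F_B)$ is $\cD=\cD_A\times\cD_B$, because any two couplings can be joined by making $Z_A$ and $Z_B$ independent given $Z_0$.

\begin{deff}[Dominance under partial identification]
Dominance is \emph{certain} at $\bG$ if $F_A\lasd F_B$ for all $(F_A,F_B)\in\cD$. It is \emph{possible} at $\bG$ if $F_A\lasd F_B$ for some $(F_A,F_B)\in\cD$.
\end{deff}

\section{Sharp criteria for loss aversion-sensitive dominance}\label{sec:crit}

\subsection{The case of point identification}

For $x\ge0$ define
\begin{align*}
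\Delta_1(x)&=P\{X_A<-x\}-P\{X_B<-x\},\\
\Delta_2(x)&=\Delta_1(x)+P\{X_A\le x\}-P\{X_B\le x\},
\end{align*}
and let
\[
T(F_A,F_B)=\sup_{x\ge0}\max\{\Delta_1(x),\Delta_2(x)\}.
\]
Both functions are right-continuous and tend to zero at infinity, so $T\ge0$. For continuous distributions, $T$ is the population version of the Kolmogorov--Smirnov statistic of FGKPR. Let $\cV$ be the convex set of value functions that have minimum $-1$ and are constant on $(-\infty,-M]$ and on $[M,\infty)$ for some $M$.

\begin{prop}\label{prop:point}
For any two CDFs, $F_A\lasd F_B$ if and only if $T(F_A,F_B)=0$. Moreover
\begin{equation}\label{eq:Tv}
T(F_A,F_B)=\sup_{v\in\cV}\{W_v(F_B)-W_v(F_A)\},
\end{equation}
and, when the means are finite,
\begin{equation}\label{eq:mean}
\E X_B-\E X_A=\int_0^\infty\Delta_2(x)\dd x.
\end{equation}
\end{prop}

The first statement is Theorem~3.1 of FGKPR, in a form that allows atoms and unbounded supports.\footnote{FGKPR write $F_k(-x)$ in place of $P\{X_k<-x\}$. With atoms the strict inequality is needed: $X_A=0$ dominates $X_B=\pm1$ with equal probabilities, although $F_A(0)>F_B(0)$. Theorem numbers refer to the arXiv version of their paper.} By \eqref{eq:Tv}, $T$ is the largest advantage that a loss-averse planner with a normalized value function can find in $B$.

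\subsection{The case of partial identification}

Let $\Tl(\bG)$ and $\Tu(\bG)$ be the infimum and supremum of $T$ over $\cD$. The set $\cD$ is convex and $T$ is continuous along segments, so the identified set for $T$ is an interval with these endpoints.

Let $G$ and $H$ be CDFs. For a list of thresholds $t=(t_1\ge\dots\ge t_p)$, define
\begin{equation}\label{eq:L}
L(t;G,H)=\sup_{r_1\ge\dots\ge r_p}\ \sum_{k=1}^p\Big[G\Big(\min_{j\le k}\,(r_j+t_{k+1-j})\Big)-H(r_k)\Big],
\end{equation}
where $r_j\in[-\infty,\infty]$. For $p=1$ this is the Makarov lower bound $\sup_r\{G(r+t)-H(r)\}$. For $x\ge0$, put $h(s)=G(s+x)-H(s-)$ and define, with $s$ and $u$ real,
\begin{equation}\label{eq:JK}
J_x(G,H)=\sup_s h(s),\qquad K_x(G,H)=\sup_{u-s>2x}\{h(s)+h(u)\}.
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $X=Y-Y'$. Over all couplings of $Y\sim G$ and $Y'\sim H$:
\begin{enumerate}
\item $\min\sum_{i=1}^pP\{X<t_i\}=L(t;G,H)$.
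\item For every $x\ge0$, $\inf P\{X\le x\}=J_x(G,H)$ and
\[
\inf\big[P\{X<-x\}+P\{X\le x\}\big]=K_x(G,H).
\]
\end{enumerate}
\end{lemma}

The one-threshold statements are the classical bounds; \citet{ZR24} discuss their behavior at atoms. The lemma first gives the upper endpoint.

\begin{theorem}[Certain dominance]\label{thm:certain}
For arbitrary marginals, dominance is certain if and only if, for all $x\ge0$,
\begin{align}
J_x(G_0,G_A)+L(-x;G_B,G_0)&\ge1,\label{eq:c1}\\
K_x(G_0,G_A)+K_x(G_B,G_0)&\ge2.\label{eq:c2}
\end{align}
More precisely,
\[
\Tu(\bG)=\sup_{x\ge0}\max\big\{1-J_x(G_0,G_A)-L(-x;G_B,G_0),\ 2-K_x(G_0,G_A)-K_x(G_B,G_0)\big\}.
\]
\end{theorem}

Apart from conventions at atoms, the sufficient condition of FGKPR replaces each $K_x$ by the sum of two separate Makarov bounds. Example~\ref{ex:suff} shows that this loses information.

The lower endpoint is harder, because one pair of couplings must work at all thresholds simultaneously. Call a list \emph{balanced of order $m$} if it is obtained by merging $m$ blocks, each of the form $(-x)$ or $(x,-x)$ with $x\ge0$. Blocks may be repeated. Write $|t|$ for the length of $t$, and $-t$ for the list of negated thresholds in decreasing order. Define
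\[
R(t;\bG)=L(t;G_A,G_0)+L(-t;G_0,G_B)-|t|,\qquad
T_m(\bG)=\frac1m\sup_t\max\{R(t;\bG),0\},
\]
where the supremum is over balanced lists of order $m$.

\begin{theorem}[Possible dominance]\label{thm:possible}
For arbitrary marginals, the following are equivalent:
\begin{enumerate}
\item Dominance is possible.
\item For every bounded value function $v$ there is a pair $(F_A,F_B)\in\cD$, which may depend on $v$, with $W_v(F_A)\ge W_v(F_B)$.
\item Every balanced list $t$ satisfies
\begin{equation}\label{eq:poss}
L(t;G_A,G_0)+L(-t;G_0,G_B)\le|t|.
\end{equation}
\end{enumerate}
Moreover, the infimum $\Tl(\bG)$ is attained, and for every $m\ge1$,
\begin{equation}\label{eq:sandwich}
T_m(\bG)\le\Tl(\bG)\le T_m(\bG)+\frac2m.
\end{equation}
\end{theorem}

By \eqref{eq:L}, condition \eqref{eq:poss} is a system of linear inequalities, each involving finitely many values of the three marginal CDFs. The necessary condition of FGKPR corresponds to keeping only order one and then bounding each threshold separately. If $Z_0$ is constant, $\cD$ is a single point, and both theorems reduce to Proposition~\ref{prop:point}.

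\subsection{Optimality of the criterion for possible dominance}

The rate in \eqref{eq:sandwich} cannot be improved, by our inequalities or by any others that use a comparable number of points.

\begin{theorem}\label{thm:local}
For every integer $q\ge1$ there is a finitely supported $\bG$ with $\Tl(\bG)\ge1/(3q)$ and the following property. For every set $S\subset\R$ of at most $q$ points, there is a CDF $G_A'$, with the same values and left limits as $G_A$ on $S$, such that dominance is possible at $(G_0,G_A',G_B)$. In particular,
\[
\frac1{6m}\le\sup_{\bG}\{\Tl(\bG)-T_m(\bG)\}\le\frac2m\qquad\text{for all }m\ge1.
\]
\end{theorem}

Thus this $\bG$ passes every necessary condition that inspects $G_A$ at $q$ points at a time, even with full knowledge of $G_0$ and $G_B$.

FGKPR suggest that features other than pointwise values of CDFs might give an exact condition, and Theorem~\ref{thm:local} leaves room for a formula with integrals or quantiles. To exclude one, consider marginals on the grid $\{-N,\dots,N\}$. Identify $\bG$ with the vector $g\in\R^{6N}$ of values $G_k(j)$, $-N\le j<N$. Let $\Omega_N$ be the polytope of all such vectors, and let $\cC_N\subset\Omega_N$ be the set where dominance is possible.

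A finite family of polynomials in $g$ with integer coefficients \emph{decides} possible dominance if, for $g\in\Omega_N$, their signs determine whether $g\in\cC_N$. Its \emph{height} is the largest absolute value of a coefficient. Neither the number of polynomials nor their degrees are restricted.

\begin{theorem}\label{thm:height}
Let $\eta(N)$ be the least height of a family that decides possible dominance. There are absolute constants $c,C>0$ such that, for all large $N$,
\[
2^{cN}\le\eta(N)\le2^{CN}.
\]
The upper bound is achieved with linear inequalities.
\end{theorem}

\begin{deff}[Closed-form criterion]\label{def:closed}
An \emph{expression} is built in finitely many steps from integer constants, the symbol $N$, integer variables, and values of $G_0$, $G_A$, $G_B$ at integer affine combinations of the variables. The permitted operations are $+$, $-$, $\times$, $\max$, $\min$, $\one\{\cdot>0\}$, and the sum, maximum or minimum over a variable $i$ with $|i|\le\kappa N$, where $\kappa$ is fixed. A \emph{closed-form criterion} is a condition $\Phi\le0$, where $\Phi$ is one expression without free variables, used for all $N$.
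\end{deff}

This covers Makarov bounds, comparisons of quantiles, moments and integrated CDFs of any fixed order, and finite combinations of these. It also covers Theorem~\ref{thm:certain}. Indeed, on the grid only integers $0\le x\le 2N$ matter, and in \eqref{eq:JK} one may then round $s$ down and $u$ up.

\begin{corollary}\label{cor:closed}
No closed-form criterion is necessary and sufficient for possible dominance on all grids.
\end{corollary}

This is not an obstacle to computation. For finitely supported marginals, $\Tl(\bG)$ is the value of a linear program: minimize $\tau$ over the two coupling matrices, subject to the finitely many distinct constraints $\Delta_1(x)\le\tau$ and $\Delta_2(x)\le\tau$. The corollary says that the coupling matrices cannot be eliminated in closed form.

\section{Inferring dominance from marginal samples}\label{sec:inf}

For each $k\in\{0,A,B\}$, suppose that we observe an iid sample of size $n_k$ from $G_k$. Let $\hat\bG$ be the triple of empirical CDFs and let $n=\min_kn_k$. The hypothesis $F_A\lasd F_B$ restricts the marginals exactly to
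\[
H_0:\ \Tl(\bG)=0.
\]
For $\alpha\in(0,1)$, reject when $\Tl(\hat\bG)>\rho$, where
\[
\rho=\sqrt{\frac{\log(6/\alpha)}2}\,\Big(\frac4{\sqrt{n_0}}+\frac2{\sqrt{n_A}}+\frac2{\sqrt{n_B}}\Big).
\]

\begin{theorem}\label{thm:test}
\begin{enumerate}
\item For all $\bG$ and all sample sizes, with probability at least $1-\alpha$,
\[
|\Tl(\hat\bG)-\Tl(\bG)|\le\rho\quad\text{and}\quad|\Tu(\hat\bG)-\Tu(\bG)|\le\rho.
\]
Hence the test has level $\alpha$, and its power is at least $1-\alpha$ whenever $\Tl(\bG)>2\rho$. At every fixed $\bG$ where dominance is not possible, its power tends to one as $n\to\infty$.
\item Suppose that the three samples are independent. For every level-$\alpha$ test of $H_0$ and every $\epsilon\in(0,1/2)$, there is a $\bG$ with $\Tl(\bG)\ge\epsilon$ at which the power is at most $\alpha+\epsilon\sqrt{2n}$.
\end{enumerate}
\end{theorem}

The minimax separation rate is therefore $n^{-1/2}$. Part~1 also gives the confidence interval $[\Tl(\hat\bG)-\rho,\Tu(\hat\bG)+\rho]$ for the whole identified set. The critical value is conservative, and optimality is claimed only for the rate.

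\section{Illustrations}\label{sec:ex}

Let $L_k$ and $U_k$ be the Makarov bounds for $F_k$. The sufficient and the necessary condition of FGKPR require, respectively, for all $x\ge0$,
\begin{align}
L_B(-x)-U_A(-x)&\ge\max\{0,U_A(x)-L_B(x)\},\label{eq:oldsuff}\\
U_B(-x)-L_A(-x)&\ge\max\{0,L_A(x)-U_B(x)\}.\label{eq:oldnec}
\end{align}
In the first two examples, $Z_0$ and $Z_A$ are uniform on $\{-1,1\}$. Under every coupling, $X_A$ is then symmetric and supported on $\{-2,0,2\}$.

\begin{example}\label{ex:suff}
Let $Z_B$ be uniform on $\{-3,3\}$. Under every coupling, $X_B$ is symmetric and supported on $\{\pm2,\pm4\}$. Hence $\Delta_1\le0$ and $\Delta_2=0$, and dominance is certain. But for $0<x<2$ we have $U_A(x)=1$ and $U_A(-x)=L_B(-x)=L_B(x)=1/2$, so \eqref{eq:oldsuff} fails.
\end{example}

\begin{example}
Let $Z_B$ equal $3$ with probability $2/3$ and $-9$ otherwise. Policy $A$ has the higher mean. Condition \eqref{eq:oldnec} also holds. For $x<4$ its left side is $1/3$ and its right side is at most $1/6$. For $x\ge4$ its left side is nonnegative and its right side is zero. Yet for $t=(1,-1)$, Lemma~\ref{lem:bounds} gives $L(t;G_A,G_0)=1$ and $L(-t;G_0,G_B)=4/3$. So \eqref{eq:poss} fails, and $\Tl(\bG)\ge1/3$.
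\end{example}

\begin{example}
In the simulation design of FGKPR, $Z_0$ and $Z_A$ are standard normal and $Z_B\sim N(\mu,1)$. They report that the boundary of their null region is at $\mu\approx2.8$. For $\mu\le0$, the coupling $Z_B=Z_A+\mu$ gives dominance. For $\mu>0$, \eqref{eq:mean} excludes it. The test of Section~\ref{sec:inf} is thus consistent against every $\mu>0$.
\end{example}

\section{Conclusion}\label{sec:con}

We have characterized what the three marginal distributions reveal about loss aversion-sensitive dominance. Certain dominance has a closed-form criterion, because the inequalities can be checked one at a time. Possible dominance has an explicit hierarchy with an error of optimal order, and provably no closed form. Both endpoints of the identified set can be estimated at the rate $n^{-1/2}$, uniformly over all distributions. We have not determined the best constant in \eqref{eq:sandwich}, and we have not developed less conservative critical values by resampling.

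\appendix
\section{Proof of results}

We use the following published results.
\begin{itemize}
\item \emph{Kantorovich duality} \citep[Theorem~1.3]{Villani03}. For a lower semicontinuous $c\ge0$, the infimum of $\E c(Y-Y')$ over couplings is attained. It equals the supremum of $\E\psi(Y)-\E\phi(Y')$ over bounded continuous functions with $\psi(y)-\phi(y')\le c(y-y')$ for all $y,y'$.
\item \emph{The minimax theorem} \citep{Fan53}. Let $f(x,y)$ be affine in each argument on a product of convex sets, the first of them compact Hausdorff. If $f$ is continuous in $x$, then $\min_x\sup_yf=\sup_y\min_xf$.
\item \emph{The Dvoretzky--Kiefer--Wolfowitz inequality} \citep{Massart90}. The empirical CDF of $n$ iid draws from any $G$ satisfies $P\{\|\hat G-G\|_\infty>\epsilon\}\le2e^{-2n\epsilon^2}$.
\end{itemize}

\subsection{Results in Sections 3.1 and 3.2}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
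For a value function $v$ and $x\ge0$, put $a(x)=-v(x)-v(-x)$ and $b(x)=v(x)$. These functions are continuous, nondecreasing and zero at the origin, and every such pair comes from a value function. We have
\[
v(y)=\int_0^\infty\big(\one\{y>x\}-\one\{y<-x\}\big)\dd b(x)-\int_0^\infty\one\{y<-x\}\dd a(x).
\]
For bounded $v$, Fubini's theorem gives
\begin{equation}\label{eq:rep}
W_v(F_B)-W_v(F_A)=\int_0^\infty\Delta_1\dd a+\int_0^\infty\Delta_2\dd b.
\end{equation}
With finite means, the same calculation applies to $v(y)=y$ and gives \eqref{eq:mean}.

For $v\in\cV$, the measures $\mathrm{d}a$ and $\mathrm{d}b$ have total mass one together, so \eqref{eq:rep} is at most $T$. Now let one of them be zero and let the other have a smooth density supported in $(x,x+\epsilon)$. By right-continuity, \eqref{eq:rep} tends to $\Delta_1(x)$ or $\Delta_2(x)$ as $\epsilon\downarrow0$. This proves \eqref{eq:Tv}, and it shows that dominance implies $T=0$.

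If $T=0$, then \eqref{eq:rep} is nonpositive for every bounded value function. For an integrable one, apply this to $v(\max\{-M,\min\{y,M\}\})$ and use dominated convergence as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
\emph{Part 1.} The cost $c(z)=\#\{i:z<t_i\}$ is nonincreasing and lower semicontinuous. Given $r_1\ge\dots\ge r_p$, put $s_k=\min_{j\le k}(r_j+t_{k+1-j})$. Then
\begin{equation}\label{eq:count}
\#\{k:y\le s_k\}-\#\{k:y'\le r_k\}\le c(y-y').
\end{equation}
To see this, suppose that the left side is positive. Let $k$ be the largest index with $y\le s_k$, and let $j-1$ be the second count. Then $j\le k$, $y'>r_j$ and $y\le r_j+t_{k+1-j}$. So $y-y'<t_{k+1-j}$, and $c(y-y')\ge k+1-j$, which is at least the left side. Taking expectations in \eqref{eq:count} gives $\E c(X)\ge L(t;G,H)$.

For the reverse inequality, take a pair $(\psi,\phi)$ that is feasible in Kantorovich duality. We modify it in three steps. Each step preserves the constraint and does not lower $\E\psi(Y)-\E\phi(Y')$.

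First, replace $\psi(y)$ by $\sup_{z\ge y}\psi(z)$ and $\phi(y')$ by $\inf_{z\le y'}\phi(z)$. The constraint is preserved because $c$ is nonincreasing. Both functions are now nonincreasing, and they remain continuous.

Second, subtract $\inf\phi$ from both, so that $\phi\ge0$ and $\psi\le p$. Then replace them by $\max\{\psi,0\}$ and $\min\{\phi,p\}$. Wherever this changes a value, the new difference $\psi(y)-\phi(y')$ is nonpositive.

Third, for $\theta\in[0,1)$, consider $\lfloor\psi+\theta\rfloor$ and $\lfloor\phi+\theta\rfloor$. They satisfy the constraint because $c$ is integer-valued, and their averages over $\theta$ are $\psi$ and $\phi$. Choose a $\theta$ that does not lower the objective.

The resulting functions are nonincreasing, take values in $\{0,\dots,p\}$ and have closed upper level sets. Hence $\phi(y')=\#\{j:y'\le r_j\}$ for some extended reals $r_1\ge\dots\ge r_p$. Suppose that $\psi(y)\ge k$ and $j\le k$. Every $y'>r_j$ has $\phi(y')\le j-1$, so $c(y-y')\ge k+1-j$, that is, $y<y'+t_{k+1-j}$. It follows that $y\le s_k$. Therefore
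\[
\E\psi(Y)-\E\phi(Y')\le\sum_{k=1}^p[G(s_k)-H(r_k)]\le L(t;G,H),
\]
and duality completes Part~1.

\emph{Part 2.} Since $P\{X\le x\}=\inf_{\epsilon>0}P\{X<x+\epsilon\}$ and infima commute, the second infimum in Part~2 equals $\Lambda=\lim_{\epsilon\downarrow0}L((x+\epsilon,-x);G,H)$. In \eqref{eq:L} for this list, the second summand is
\[
G(\min\{r_1-x,\ r_2+x+\epsilon\})-H(r_2).
\]
If $r_2>r_1-2x-\epsilon$, lowering $r_2$ to that value does not decrease this summand. So, with $h_\epsilon(s)=G(s+x+\epsilon)-H(s)$,
\[
L((x+\epsilon,-x);G,H)=\sup_{u-s\ge2x+\epsilon}\{h_\epsilon(s)+h_\epsilon(u)\}.
\]
Real arguments suffice, because $h_\epsilon$ tends to zero at $\pm\infty$.

If $u-s>2x$, the pair $(s-\epsilon,u-\epsilon)$ is feasible for small $\epsilon$. Also $h_\epsilon(z-\epsilon)\ge h(z)$ for every $z$. Hence $\Lambda\ge K_x(G,H)$.

Conversely, take $\epsilon_n\downarrow0$ and feasible pairs $(s_n,u_n)$ whose values tend to $\Lambda$. Along a subsequence, they converge to some $(s,u)\in[-\infty,\infty]^2$. With $h(\pm\infty)=0$, we have $\limsup h_{\epsilon_n}(s_n)\le h(s)$, and likewise for $u$. If $s$ or $u$ is infinite, or if $u-s>2x$, this gives $\Lambda\le h(s)+h(u)\le K_x(G,H)$.

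The case $u-s=2x$ remains. If $u_n\ge u$ infinitely often, then along those indices
\[
\limsup h_{\epsilon_n}(u_n)\le G(u+x)-H(u)=h(u+).
\]
Otherwise, eventually $s_n+\epsilon_n\le u_n-2x<s$, and
\[
\limsup h_{\epsilon_n}(s_n)\le G((s+x)-)-H(s-)=h(s-).
\]
Both $h(s)+h(u+)$ and $h(s-)+h(u)$ are at most $K_x(G,H)$. Thus $\Lambda=K_x(G,H)$.

Finally, the first infimum equals $\lim_{\epsilon\downarrow0}\sup_sh_\epsilon(s)$. The inequalities $h_\epsilon(s-\epsilon)\ge h(s)$ and $\limsup h_{\epsilon_n}(s_n)\le h(s)$ show that this limit is $J_x(G,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certain}]
Apply Part~2 of Lemma~\ref{lem:bounds} to $-X_A=Z_0-Z_A$ and take complements:
\begin{align*}
\sup_{\cD_A}P\{X_A<-x\}&=1-J_x(G_0,G_A),\\
\sup_{\cD_A}\big[P\{X_A<-x\}+P\{X_A\le x\}\big]&=2-K_x(G_0,G_A).
\end{align*}
The infima of the corresponding quantities over $\cD_B$ are $L(-x;G_B,G_0)$ and $K_x(G_B,G_0)$. Since $\cD$ is a product, subtraction gives the suprema of $\Delta_1(x)$ and $\Delta_2(x)$ over $\cD$. Interchanging suprema gives the formula for $\Tu$. By Proposition~\ref{prop:point}, dominance is certain exactly when $\Tu=0$.
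\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:possible}]
The set of couplings of two fixed marginals is convex and weakly compact, and hence so is $\cD$. Each $v\in\cV$ is bounded and continuous. By \eqref{eq:Tv}, $T$ is lower semicontinuous, so it attains its infimum. The minimax theorem gives
\begin{equation}\label{eq:minimax}
\Tl(\bG)=\sup_{v\in\cV}\Big\{\min_{\cD_B}W_v-\max_{\cD_A}W_v\Big\}.
\end{equation}
By attainment, statement~1 is equivalent to $\Tl=0$. It implies statement~2, which in turn implies $\Tl=0$ by \eqref{eq:minimax}. The equivalence with statement~3 will follow from \eqref{eq:sandwich}.

By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:R}
R(t;\bG)=\min_{\cD_A}\sum_iP\{X_A<t_i\}-\max_{\cD_B}\sum_iP\{X_B\le t_i\}.
\end{equation}
Fix a pair in $\cD$. In the sum $\sum_i[P\{X_A<t_i\}-P\{X_B\le t_i\}]$, a block $(-x)$ contributes at most $\Delta_1(x)$, and a block $(x,-x)$ contributes at most $\Delta_2(x)$. So $R(t;\bG)\le mT(F_A,F_B)$ for every balanced list of order $m$. This proves $T_m\le\Tl$.

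For the other inequality, fix $v\in\cV$, with $a$ and $b$ as in the proof of Proposition~\ref{prop:point}. They are eventually constant, and $a(\infty)+b(\infty)=1$. Choose nonnegative integers $m_1+m_2=m$ with $|m_1-ma(\infty)|\le1/2$. Then also $|m_2-mb(\infty)|\le1/2$. By continuity there are positive numbers $x_i$ and $y_j$ with
\[
ma(x_i)=i-\tfrac12\quad(1\le i\le m_1),\qquad mb(y_j)=j-\tfrac12\quad(1\le j\le m_2).
\]
For every $x\ge0$, monotonicity gives
\[
|\#\{i:x_i<x\}-ma(x)|\le\tfrac12,\qquad|\#\{j:y_j<x\}-mb(x)|\le\tfrac12.
\]
Let $t$ consist of the blocks $(-x_i)$ and $(y_j,-y_j)$. If $z$ is not a threshold, then
\[
\#\{i:z<t_i\}=
\begin{cases}
m_2-\#\{j:y_j<z\},&z\ge0,\\
m_2+\#\{i:x_i<-z\}+\#\{j:y_j<-z\},&z<0.
\end{cases}
\]
This differs from $m_2-mv(z)$ by at most $1$. Since $v$ is continuous, one-sided limits extend the bound to every $z$, and also to $\#\{i:z\le t_i\}$. By \eqref{eq:R},
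\[
R(t;\bG)\ge m\Big\{\min_{\cD_B}W_v-\max_{\cD_A}W_v\Big\}-2.
\]
Divide by $m$ and use \eqref{eq:minimax} to obtain $T_m\ge\Tl-2/m$.
\end{proof}

\subsection{Results in Section 3.3}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $I$ be uniform on $\{-q,\dots,q-1\}$. Let $G_A$ and $G_B$ be the laws of $3I+1$ and $3I+2$, and let $G_0$ be uniform on $\{0,1\}$. All gains and losses lie in $[-3q,3q]$, so $\Delta_2(x)=0$ for $x\ge3q$. Then \eqref{eq:mean} gives $1\le3qT$ for every pair in $\cD$.

The $2q$ intervals $[3j+1,3j+3]$, $-q\le j<q$, are disjoint. Choose exactly $q$ of them that miss $S$. Let $\xi$ be the indicator that $I$ indexes a chosen interval, and let $G_A'$ be the law of $3I+1+2\xi$. It has the same values and left limits as $G_A$ on $S$. Both $\xi$ and $1-\xi$ have law $G_0$, and
\[
(3I+1+2\xi)-\xi=(3I+2)-(1-\xi).
\]
So the identified set at $(G_0,G_A',G_B)$ contains a pair with $F_A=F_B$, and dominance is possible there.

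Now take $q=2m$ and a balanced list $t$ of order $m$. Then $R(t;\bG)$ is a supremum of quantities that each evaluate $G_A$ at no more than $2m$ points. Each of them has the same value at a triple where dominance is possible, so it is nonpositive. Hence $T_m(\bG)=0$, while $\Tl(\bG)\ge1/(6m)$. The upper bound is \eqref{eq:sandwich}.
\end{proof}

Theorem~\ref{thm:height} rests on marginals that have small denominators and miss possible dominance by an exponentially small amount.

\begin{lemma}\label{lem:near}
Let $n\ge1$ and $N\ge2\cdot30^4n$. There are $g\in\Omega_N\setminus\cC_N$ and $g'\in\cC_N$ such that $48n\,g$ has integer entries and $\|g-g'\|_\infty\le2^{-n}/(8n)$.
\end{lemma}

\begin{proof}
We first solve a problem about sums in $\Z^3$ and then transfer it to the line.

\emph{Step 1: two marginals on $\Z^3$.} A \emph{unit} is a pair $(k,\tau)$ with $0\le k<n$ and $\tau\in\{1,2,3\}$. Give it the tag $w=3(k\bmod5)+\tau-1\in\{0,\dots,14\}$ and the parameters
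\[
(\beta,\ell,\ell')=(1,2,0),\ (1,2,1),\ (3,0,0)\qquad\text{for }\tau=1,2,3\text{ respectively}.
\]
It has two \emph{rows} $u,u'$ and two \emph{columns} $y,y'$, namely the points
\begin{align*}
u&=(\lfloor k/2\rfloor,\ell,w),&u'&=(\lfloor k/2\rfloor+1,\ell',w),\\
y&=(\lceil k/2\rceil,0,-w),&y'&=(\lceil k/2\rceil,\beta,-w).
\end{align*}
They have the following property.
\begin{itemize}
\item[$(*)$] A row and a column belong to the same unit if and only if their third coordinates sum to zero and their first coordinates differ by at most one.
\end{itemize}
Necessity is clear. For sufficiency, two different units with the same tag have indices with $|k-k'|\ge5$. The first coordinate of the row lies in $[(k-1)/2,(k+2)/2]$, and that of the column lies in $[k'/2,(k'+1)/2]$. They therefore differ by at least $3/2$. This also shows that no two units share a row or a column.

Let $U$ be uniform on the $6n$ rows and $Y$ uniform on the $6n$ columns. Call a law \emph{attainable} if it is the law of $U+Y$ under some coupling.

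The couplings that keep $U$ and $Y$ in the same unit are indexed by $\theta=(\theta_{k,\tau})\in[-2,2]^{3n}$. In unit $(k,\tau)$, the coupling $\pi_\theta$ gives mass $(2+\theta_{k,\tau})/(24n)$ to each of $(u,y)$ and $(u',y')$, and mass $(2-\theta_{k,\tau})/(24n)$ to each of the other two pairs. Write $[k,\ell]$ for the unit mass at $(k,\ell,0)$. The law of $U+Y$ under $\pi_\theta$ is
\begin{equation}\label{eq:gam}
\gamma_0+\frac1{24n}\sum_{k,\tau}\theta_{k,\tau}\sigma_{k,\tau},
\end{equation}
where $\gamma_0$ is its law under $\pi_0$ and
\begin{align*}
\sigma_{k,1}&=[k+1,1]-[k+1,0]-[k,3]+[k,2],\\
\sigma_{k,2}&=[k+1,2]-[k+1,1]-[k,3]+[k,2],\\
\sigma_{k,3}&=[k+1,3]-[k+1,0]-[k,3]+[k,0].
\end{align*}

\emph{Step 2: two nearby laws.} Put $e_k=-[k,0]+3[k,2]-2[k,3]$. Direct addition gives
\[
3\sigma_{k,1}+3\sigma_{k,2}-2\sigma_{k,3}=2e_k+e_{k+1}.
\]
Take $(\theta_{k,1},\theta_{k,2},\theta_{k,3})=(-\frac12)^k(\frac32,\frac32,-1)$. The sum in \eqref{eq:gam} then telescopes to $e_0-(-\frac12)^ne_n$. Define
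\[
\gamma=\gamma_0+\frac{e_0}{24n},\qquad\gamma'=\gamma-\Big(-\frac12\Big)^n\frac{e_n}{24n}.
\]
We have just shown that $\gamma'$ is attainable. The measure $\gamma$ is a probability law, because $e_0$ has total mass zero and $\gamma_0$ gives mass at least $2/(24n)$ to each of $(0,0,0)$ and $(0,3,0)$. Its masses are multiples of $1/(24n)$. On every set, $\gamma$ and $\gamma'$ differ by at most $2^{-n}/(8n)$.

\emph{Step 3: $\gamma$ is not attainable.} Suppose that $U+Y\sim\gamma$. The third coordinates of $U$ and $Y$ then sum to zero. Let $I$ and $I'$ be their first coordinates. Each of $I$, $I'$ and $I+I'$ has the same law as under $\pi_0$. Hence the variable
\[
(I-I')^2-\one\{I+I'\text{ odd}\}=2I^2+2I'^2-(I+I')^2-\one\{I+I'\text{ odd}\}
\]
has the same expectation as under $\pi_0$. It is zero when $|I-I'|\le1$ and positive otherwise, so that expectation is zero. Therefore $|I-I'|\le1$ almost surely.

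By $(*)$, the coupling is some $\pi_\theta$, and so $e_0=\sum\theta_{k,\tau}\sigma_{k,\tau}$. Since $e_0\ne0$, there is a largest $k$ with some $\theta_{k,\tau}\ne0$. Restrict both sides to the points with first coordinate $k+1$. The left side vanishes. The right side is a nontrivial combination of the three linearly independent measures
\[
[k+1,1]-[k+1,0],\qquad[k+1,2]-[k+1,1],\qquad[k+1,3]-[k+1,0].
\]
This is a contradiction.

\emph{Step 4: from sums to differences.} Let $\Xi\in\Z^4$ be uniform on the $12n$ points $(u,1)$ and $(-y,0)$, where $u$ now runs over all rows and $y$ over all columns. For $\zeta\in\{\gamma,\gamma'\}$, let $\Theta=\varepsilon\cdot(S,1)$, where $S\sim\zeta$ and $\varepsilon$ is an independent fair sign. We claim that $\zeta$ is attainable if and only if two copies $\Xi$ and $\Xi'$ can be coupled so that $\Xi-\Xi'\sim\Theta$.

If $U+Y\sim\zeta$, let $(\Xi,\Xi')$ be the two points $(U,1)$ and $(-Y,0)$ in random order. Conversely, suppose that $\Xi-\Xi'\sim\Theta$. The fourth coordinate of the difference is $\pm1$, so the events $\{\Xi_4-\Xi_4'=1\}$, $\{\Xi_4=1\}$ and $\{\Xi_4'=0\}$ coincide almost surely. Given this event, the first three coordinates of $\Xi$, $-\Xi'$ and $\Xi-\Xi'$ have the laws of $U$, $Y$ and $S$. This proves the claim.

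\emph{Step 5: transfer to the line.} The additive map $\iota(z)=30^3z_1+30^2z_2+30z_3+z_4$ is injective on $\{z\in\Z^4:|z_2|,|z_3|,|z_4|\le14\}$. This set contains the values of $\Xi$, their pairwise differences and the values of $\Theta$. Also, $|\iota(\Xi)|$ and $|\iota(\Theta)|$ are at most $30^3(n+1)$. With $M=30^4n$, define the marginals by
\[
Z_0\sim\iota(\Xi),\qquad Z_A\sim\iota(\Theta)-M,\qquad Z_B=-M.
\]
They lie on the grid. Under every coupling, $X_A$ and $X_B$ are negative, so $\Delta_2=\Delta_1$. They have equal means, because $\Theta$ is symmetric. By \eqref{eq:mean} and right-continuity, $T=0$ if and only if $\Delta_1\equiv0$, that is, $F_A=F_B$.

Now $F_B$ is the law of $-M-Z_0$. So dominance is possible if and only if $\Xi$ and $\Theta$ can be coupled so that $\iota(\Xi)-\iota(\Theta)\sim\iota(\Xi)$. By injectivity and Step~4, this holds exactly when $\zeta$ is attainable. The triples $g$ and $g'$ obtained from $\gamma$ and $\gamma'$ have the required properties.
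\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
\emph{Upper bound.} Take as unknowns the coupling matrices $\pi_A,\pi_B\ge0$ and the numbers $f_j=F_A(j)-F_B(j)$ for $|j|\le2N$, and set $f_{-2N-1}=0$. Dominance is possible if and only if the marginal constraints can be met together with
\begin{gather*}
f_j-f_{j-1}=\sum_{z-z_0=j}(\pi_A-\pi_B)(z,z_0)\qquad(|j|\le2N),\\
f_{-j-1}\le0,\qquad f_{-j-1}+f_j\le0\qquad(0\le j<2N).
\end{gather*}
Split each $f_j$ into two nonnegative variables and add slack variables. The system becomes $\mathsf A\xi=\mathsf b$, $\xi\ge0$, with $d=O(N)$ equations. Each column of $\mathsf A$ has at most four nonzero entries, all equal to $\pm1$. The entries of $\mathsf b$ are zeros and masses $G_k(j)-G_k(j-1)$.

By Farkas' lemma, the system is feasible if and only if $y^\top\mathsf b\ge0$ on the cone $\{y:y^\top\mathsf A\ge0\}$. By Cramer's rule, this cone is generated by finitely many integer vectors whose entries are bounded by the largest absolute subdeterminant of $\mathsf A$ \citep[see][Chapter~10]{Schrijver86}. Hadamard's inequality bounds that number by $2^d$. So $\cC_N$ is a rational polytope, described by linear inequalities of height $2^{O(N)}$.

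\emph{Lower bound.} The polytope $\cC_N$ has nonempty interior. Indeed, it contains the open set where all masses are positive and $G_A(j)<G_B(j)$ for $-N\le j<N$, since there one can couple so that $Z_A\ge Z_B$.

Put $n=\lfloor N/(2\cdot30^4)\rfloor$ and take $g$ and $g'$ from Lemma~\ref{lem:near}. The point $g$ violates a facet inequality $\lambda\le0$ of $\cC_N$. Scale $\lambda(z)=\lambda_0+\sum_{i=1}^{6N}\lambda_iz_i$ so that its coefficients are integers with greatest common divisor one. Then $\lambda(g)\ge1/(48n)$ and $\lambda(g')\le0$, so
\[
\frac1{48n}\le\frac{2^{-n}}{8n}\sum_{i=1}^{6N}|\lambda_i|.
\]
Hence $|\lambda_{i^*}|\ge2^n/(36N)$ for some $i^*\ge1$.

Consider any deciding family, and discard the zero polynomial. We claim that some member vanishes identically on the hyperplane $\{\lambda=0\}$. Since $\lambda$ takes both signs on $\Omega_N$, none of the affine functions that define $\Omega_N$ vanishes identically on this hyperplane. If the claim failed, the facet would contain a point at which none of these functions and no member of the family vanishes. A small ball around that point would lie in $\Omega_N$, and all signs would be constant on it. But the ball meets both $\cC_N$ and its complement, which is a contradiction.

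So some member equals $\lambda Q$ for a nonzero polynomial $Q$ with rational coefficients. By Gauss's lemma, these coefficients are integers. Order monomials lexicographically with $z_{i^*}$ first. The leading coefficient of $\lambda Q$ is then a nonzero integer multiple of $\lambda_{i^*}$. Therefore $\eta(N)\ge2^n/(36N)$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Let the norm of a polynomial be the sum of the absolute values of its coefficients. We claim that each expression $\Phi$ has a constant $C_\Phi$ with the following property. For every $N\ge2$ and all values of the free variables in $[-\kappa N,\kappa N]$, there is a finite family of integer polynomials in $g$, each of norm at most $N^{C_\Phi}$, such that $\Phi$ equals one fixed member on each subset of $\Omega_N$ where all their signs are constant.

This is clear for constants, $N$, variables and CDF values. For each operation, start from the union of the families of its arguments; there are $O(N)$ arguments. For a sum, difference or product, adjoin the corresponding combinations of one member from each family. The norm is subadditive and submultiplicative, and a product has only two factors, so the norms remain polynomial in $N$. For a maximum or minimum, adjoin all pairwise differences. For an indicator, adjoin $0$ and $1$. The claim follows by induction.

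The signs of the family determine the sign of $\Phi$. An exact closed-form criterion would thus give $\eta(N)\le N^{C_\Phi}$, contrary to Theorem~\ref{thm:height}.
\end{proof}

\subsection{Results in Section 4}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By \eqref{eq:L} and \eqref{eq:JK}, replacing $(G,H)$ by $(G',H')$ changes $L$, $J_x$ and $K_x$ by at most $\|G-G'\|_\infty+\|H-H'\|_\infty$ times $|t|$, $1$ and $2$ respectively. A balanced list of order $m$ has $|t|\le2m$. So the values of $T_m$ at $\hat\bG$ and $\bG$ differ by at most
\[
4\|\hat G_0-G_0\|_\infty+2\|\hat G_A-G_A\|_\infty+2\|\hat G_B-G_B\|_\infty.
\]
The same bound holds for $\Tl$, by letting $m\to\infty$ in \eqref{eq:sandwich}, and for $\Tu$, by Theorem~\ref{thm:certain}. Apply the Dvoretzky--Kiefer--Wolfowitz inequality to each sample with error probability $\alpha/3$. The bound is then at most $\rho$ with probability at least $1-\alpha$.

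The bound also tends to zero in probability, and $\rho\to0$. If dominance is not possible, then $\Tl(\bG)>0$, because the infimum is attained. This gives consistency and completes Part~1.

For Part~2, let $Z_0$, $Z_A$ and $Z_B$ be uniform on $\{0,1\}$, $\{-4,-1\}$ and $\{-3,-2\}$ respectively. Both $X_A$ and $X_B$ can be made uniform on $\{-4,-2\}$, so $H_0$ holds. For any marginals on these supports and any coupling,
\[
\Delta_1(3)\ge P\{Z_A=-4\}-\min\big\{P\{Z_B=-3\},\,P\{Z_0=1\}\big\}.
\]
Moving any one of these three probabilities by $\epsilon$ in the appropriate direction gives $\Tl\ge\epsilon$. Move the one that belongs to the smallest sample. The Kullback--Leibler divergence of the new law of the data from the old one is at most $4n\epsilon^2$. By Pinsker's inequality, the rejection probability rises by at most $\epsilon\sqrt{2n}$.
\end{proof}

\end{document}
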